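\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\rr{\mathbb R}
\def\qq{\mathbb Q}
\def\ve{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\one{\mathbf 1}

\begin{document}

\title{Counting with irrational tiles of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrabrant and Pak proved that the numbers of tilings of $[1\times(n+\ve)]$ with irrational tiles of height~$1$ are exactly the diagonals of $\nn$-rational functions. They conjectured that the condition on the height can be dropped. We determine the class of tile counting functions for every lower bound $h$ on the heights, and for polygons with arbitrary slopes. The class depends only on $\lfloor 1/h\rfloor$, and is described both by \emph{$\nn$-rational operators} and by \emph{iterated binomial multisums}. The conjecture holds for $h>1/2$ and fails for all $h\le 1/2$. With no bound on the heights, the tile counting functions are exactly the counting functions of linear time counter machines.
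\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Tilings of a strip of fixed height with polyominoes can be read by a finite automaton, and so have a rational generating function (GF), see e.g.~\cite{MSV}. Garrabrant and Pak~\cite{GP} showed that much more can be counted when the side lengths are irrational. Fix a finite set $T$ of polygons and a real number $\ve\ge0$, and let $f(n)$ be the number of tilings of the rectangle $[1\times(n+\ve)]$ with translates of these polygons. Such an $f$ is called a \emph{tile counting function}.

\begin{thm}[{\cite[Main Theorems 1.2 and 1.3]{GP}}]\label{t:GP}
The following classes of sequences coincide: tile counting functions of axis-parallel tiles of height~$1$, diagonals of $\nn$-rational functions, and binomial multisums.
\end{thm}

The condition on the height makes the problem one-dimensional. It is conjectured in \cite[\S11.2]{GP} that the description by diagonals remains valid without it. In this paper we disprove the conjecture and find the correct description for all heights. For $0<h\le1$, denote by $\cF(h)$ the class of tile counting functions obtained from polygons of height at least~$h$.

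\smallskip

Four rectangles already show what is new. Take an irrational $\eta\in(\frac13,\frac12)$, and positive numbers $a_1,a_2,a_3$ with sum~$1$ which are linearly independent over~$\qq$. Let $T$ consist of three thin tiles $[\eta\times a_i]$ and one thick tile $[(1-\eta)\times1]$, see Figure~\ref{f:four}. For $\ve=0$ we get
\begin{equation}\label{eq:four}
\sum_{n\ge0}f(n)\,x^n=\frac{U(x)}{2-U(x)}\,,\qquad\text{where}\quad U(x)=\sum_{m\ge0}\frac{(3m)!}{m!^3}\,x^m .
\end{equation}
This GF is not $D$-finite, so it is not the diagonal of any rational function (see Example~\ref{ex:four} and \S\ref{ss:pf-strict}).

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[xscale=2.2,yscale=1.3]
\foreach \x/\y in {0/0,1/0,2/.42,3/0} \draw[fill=black!15] (\x,\y) rectangle +(1,.58);
\foreach \x in {.46,.92,1.13,1.46,1.67,3.21,3.67} \draw (\x,.58)--(\x,1);
\foreach \x in {2.33,2.79} \draw (\x,0)--(\x,.42);
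\draw (0,0) rectangle (4,1);
\end{tikzpicture}
\end{center}
\caption{A tiling of $[1\times4]$ with thin and thick tiles.}\label{f:four}
\end{figure}

The reason is that the lengths above and below a horizontal fault line must balance. Thus a constant term is extracted at the end of every fault line, rather than once at the end of the rectangle.

This suggests the following definition. Take variables $x=(x_1,\ldots,x_m)$ and $b$ further finite blocks of variables $y=(y_1,\ldots,y_b)$. Let $P_j$ be the operator on $\zz[y^{\pm1}][[x]]$ which takes the constant term in all variables of the block~$y_j$. The \emph{$\nn$-rational operators of depth~$b$} form the smallest class such that:

\smallskip

$(1)$ it contains $0$, $P_1,\ldots,P_b$, and the multiplications by each $x_i$, by each variable in~$y$, and by the inverse of each variable in~$y$;

$(2)$ it is closed under addition and composition;

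$(3)$ if it contains $G$, and $G$ vanishes at $x=0$, then it contains $(1-G)^{-1}=1+G+G^2+\cdots$.

\smallskip\noindent
Operators of depth $0$ are the multiplications by $\nn$-rational functions.

\begin{mthm}\label{t:op}
Let $0<h\le1$ and $k=\lfloor1/h\rfloor$. A sequence $f$ belongs to $\cF(h)$ if and only if
$$
f(n)=\bigl[x_1^n\cdots x_m^n\,y^0\bigr]\,G(1)
$$
for some $\nn$-rational operator $G$ of depth $k-1$. Moreover, every such sequence is obtained from axis-parallel tiles whose heights are multiples of~$1/k$.
\end{mthm}

On the binomial side, the new feature is that the number of summation indices can grow with~$n$. For example, counting plane forests by the sizes of their levels gives a classical formula for the Catalan numbers (cf.~\cite{Fla}):
\begin{equation}\label{eq:cat}
C_n=\sum_{v_1+\cdots+v_s=n}\ \prod_{i=1}^{s-1}\binom{v_i+v_{i+1}-1}{v_{i+1}},
\end{equation}
where the sum is over all compositions of~$n$. \emph{Iterated binomial multisums} are obtained by nesting sums over compositions, and their \emph{depth} is the depth of nesting. The precise definition is in~\S\ref{ss:binom}.

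\begin{mthm}\label{t:bin}
Let $0<h\le1$ and $k=\lfloor1/h\rfloor$. A sequence belongs to $\cF(h)$ if and only if it is an iterated binomial multisum of depth $k-1$.
\end{mthm}

The case $k=1$ extends Theorem~\ref{t:GP} to all polygons of height greater than~$1/2$, and this bound is sharp (Theorem~\ref{t:strict}). At the other extreme, the answer is a standard model of computation, recalled in~\S\ref{ss:net}.

\begin{thm}\label{t:cm}
A sequence $f$ is the tile counting function of some finite set of polygons if and only if there is a nondeterministic linear time counter machine with exactly $f(n)$ accepting computations on every input~$n$.
\end{thm}

Two difficulties have to be overcome. First, short tiles slide along one another, so there are infinitely many local configurations. We show that $k-1$ offsets control all of the sliding. Second, a machine has a central control which sees all of its counters, while two rows of a tiling can exchange information only where they are aligned. The iterated multisums are what allows us to remove the central control without increasing the number of rows.

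\smallskip

Sections~\ref{s:def} and~\ref{s:three} contain the definitions and the plan of the proof, and Section~\ref{s:app} states the applications. The geometric part of the proof is in Sections~\ref{s:TH} and~\ref{s:HT}, and the combinatorial part is in Sections~\ref{s:HN}--\ref{s:AH}. Theorem~\ref{t:cm} and the applications are proved in Section~\ref{s:pf}. Earlier work and the questions we leave open are discussed in Section~\ref{s:fin}.

\section{Definitions and notation}\label{s:def}

\subsection{Basic notation}
We write $\nn=\{0,1,\ldots\}$, $|u|$ for the $\ell^1$-norm, $\one$ for an all-ones vector, and $\chi(\cdot)$ for the indicator of a condition. We set $\binom ac=0$ unless $0\le c\le a$. Thus $\chi(a\ge0)=\binom a0$ and $\chi(a=0)=\binom0a$.

An \emph{array} is a function $K:\zz^m\to\nn$. A \emph{sequence} $f:\nn\to\nn$ is viewed as an array on $\zz$ which vanishes at negative integers. Consider a set of objects, each with a \emph{size} in $\nn$ and a \emph{weight} in $\zz^M$, where $M\ge m$. We say that this set \emph{computes} $K$ if, for every $u\in\zz^m$, exactly $K(u)$ objects have weight $(u,0)$, and all of them have size $O(|u|+1)$.

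\subsection{Tilings}
A \emph{tile} is a closed simple polygon, not necessarily axis-parallel. Its \emph{height} is the length of its projection to the vertical axis. A \emph{tiling} of $R_L=[0,L]\times[0,1]$ with $T$ is a set of translates of tiles of $T$ with disjoint interiors and union~$R_L$. By convention, $R_0$ has one tiling.

\subsection{Networks}\label{ss:net}
A \emph{$b$-network} is a finite directed multigraph with a source and a sink, acting on $b$ \emph{registers} $r=(r_1,\ldots,r_b)\in(\zz^d)^b$. Every edge has a weight in~$\zz^M$. An edge either adds a fixed vector to~$r$, or \emph{tests} one register $r_j$. A test leaves $r$ unchanged, and can be traversed only when $r_j=0$. The dimensions $d$ and $M$ are arbitrary.

A \emph{run} is a path from the source to the sink which can be traversed starting with $r=0$, and which ends with $r=0$. Its size is the number of its edges, and its weight is the sum of their weights. Let $\cN_b$ be the class of arrays computed by the runs of a $b$-network.

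A \emph{counter machine} is a finite directed multigraph with a source and a sink, acting on finitely many counters with values in~$\nn$. An edge either does nothing, increments a counter, decrements a positive counter, or tests a counter for zero. An \emph{accepting computation} on input $n$ leads from the source with counters $(n,0,\ldots,0)$ to the sink with all counters zero. The machine is \emph{linear time} if all these computations have $O(n+1)$ steps.

\subsection{Heaps}
A \emph{$k$-system} is a finite set of \emph{pieces}. A piece $a$ has a \emph{support} $I(a)$, which is a nonempty interval in the set $\{1,\ldots,k\}$ of \emph{tracks}. On each track $j\in I(a)$ it has a \emph{bar}, with a left color, a right color, and a \emph{length} $\ell_j(a)\in\zz^M$. There are three kinds of pieces: \emph{start}, \emph{ordinary} and \emph{end}. Start and end pieces are supported on all tracks. Start pieces have no left colors. End pieces have no right colors, and their lengths are zero.

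Consider a word made of a start piece, some ordinary pieces and an end piece, in this order. Each track $j$ has a \emph{clock}, initially~$0$, which advances by $\ell_j(a)$ whenever a letter $a$ with $j\in I(a)$ is read. The word is \emph{valid} if:

\smallskip

$\circ$ on every track, the right color of each bar is the left color of the next one;

$\circ$ just before a letter is read, the clocks of all tracks in its support agree.

\smallskip\noindent
This common value of the clocks is the \emph{position} of the letter. A \emph{heap} is a valid word, considered up to swaps of adjacent letters with disjoint supports. It is determined by its $k$ subwords on the tracks. The size of a heap is the number of letters, and its weight is the position of the last one. Let $\cH_k$ be the class of arrays computed by the heaps of a $k$-system.

\section{Three hierarchies of functions}\label{s:three}

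\subsection{Tile counting functions}
The classes $\cF(h)$ grow as $h$ decreases. We begin by verifying the example from the introduction.

\begin{example}\label{ex:four}
Since $\eta$ is irrational, a generic vertical line meets exactly one thin and one thick tile. So the thick tiles lie over the $n$ unit intervals, each on the floor or on the ceiling. A maximal group of $m$ consecutive thick tiles on the same side leaves a rectangle $[\eta\times m]$. This rectangle must be filled with $m$ thin tiles of each kind, in any order. The groups alternate between the two sides, so the GF is $1+2\sum_{s\ge1}(U-1)^s$. This gives~\eqref{eq:four}.
\end{example}

\subsection{Diagonals of $\nn$-rational operators}
Let $\cD_b$ be the class of sequences $[x_1^n\cdots x_m^ny^0]\,G(1)$, where $G$ is an $\nn$-rational operator of depth $b$ in any number of variables.

\begin{example}
Take one block $y_1=(p,q)$, and let
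$$S=x\,(p+q+p^{-1}q^{-1})^3,\qquad H=P_1\,S\,(1-S)^{-1}.$$
Then $H$ acts on $\zz[[x]]$ as multiplication by $U-1$. The operator $G=1+2H(1-H)^{-1}$ shows that the sequence in~\eqref{eq:four} lies in~$\cD_1$.
\end{example}

\subsection{Iterated binomial multisums}\label{ss:binom}
A \emph{multisum} of arrays $K_1,\ldots,K_r$ is an array of the form
\begin{equation}\label{eq:ms}
K(u)=\sum_{v\in\zz^d}\ \prod_{i=1}^rK_i\bigl(\alpha_i(u,v)\bigr),
\end{equation}
where the $\alpha_i$ are integer affine maps, and $|v|=O(|u|+1)$ in all nonzero terms. A class of arrays is \emph{closed} if it contains all finite sums and all multisums of its members.

For an array $K$ on $\zz^d$, respectively on $\zz^d\times\zz^d$, define its \emph{free iteration} and its \emph{chain iteration} by
\begin{align*}
K^\circ(u)&=\sum_{v_1+\cdots+v_s=u}K(v_1)\,K(v_2)\cdots K(v_s),\\
K^*(u)&=\sum_{v_1+\cdots+v_s=u}K(0,v_1)\,K(v_1,v_2)\cdots K(v_s,0).
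\end{align*}
Both sums are over all $s\ge0$ and all nonzero $v_1,\ldots,v_s\in\nn^d$. The terms with $s=0$ are $1$ and $K(0,0)$, respectively.

Let $\cA_0$ be the smallest closed class containing the array $(a,c)\mapsto\binom ac$. It contains the indicator of every finite system of integer linear equations and inequalities. Let $\cA_1$ be the smallest closed class containing $\cA_0$ and the free iterations of its members. For $b\ge2$, let $\cA_b$ be the smallest closed class containing $\cA_{b-1}$ and the chain iterations of its members. The sequences in $\cA_b$ are the \emph{iterated binomial multisums of depth~$b$}. We denote their class by~$\cB_b$.

\subsection{Main theorems restated}

\begin{mthm}\label{t:main}
For $0<h\le1$ and $k=\lfloor1/h\rfloor$, we have $\cF(h)=\cD_{k-1}=\cB_{k-1}$.
\end{mthm}

Let us derive this from the lemmas proved below. Lemmas~\ref{l:HN}, \ref{l:NA} and~\ref{l:AH} give
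$$
\cH_{k}\subseteq\cN_{k-1}\subseteq\cA_{k-1}\subseteq\cH_{k}.
$$
So these three classes of arrays coincide. The sequences in this class form $\cB_{k-1}$ by definition, and $\cD_{k-1}$ by Lemma~\ref{l:DN}. By Lemma~\ref{l:HT} they lie in $\cF(1/k)\subseteq\cF(h)$, with tiles as in Main Theorem~\ref{t:op}.

Conversely, let $f\in\cF(h)$. Since $h>1/(k+1)$, Lemma~\ref{l:TH} gives $K\in\cH_k=\cA_{k-1}$ such that $f(n)=\chi(n\ge0)\,K(n+\ve)$, with an extra summand $\chi(n=0)$ when $\ve=0$. As $\cA_{k-1}$ is closed, we obtain $f\in\cB_{k-1}$.

\section{Applications}\label{s:app}

\subsection{The first two thresholds}
By Main Theorem~\ref{t:main}, the class $\cF(h)$ can change only at $h=\frac12,\frac13,\ldots$ It does change at the first two of these points.

\begin{thm}\label{t:strict}
We have $\cF(1)\subsetneq\cF(\frac12)\subsetneq\cF(\frac13)$. More precisely:

{\rm (i)} all sequences in $\cF(h)$ have $D$-finite GFs if and only if $h>\frac12$;

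{\rm (ii)} all sequences in $\cF(h)$ have eventually periodic support if and only if $h>\frac13$.
\end{thm}

\subsection{Catalan numbers and partitions}
The number $p(n)$ of partitions is not in $\cF(1)$ by \cite[Theorem~4.2]{GP}. For the Catalan numbers, the same assertion is \cite[Conjecture~4.6]{GP}. Shorter tiles can count both.

\begin{cor}\label{c:cat}
The sequences $C_n$ and $p(n)$ belong to $\cF(\frac13)$.
\end{cor}

\subsection{Three rows}
Up to a change of the index, every tile counting function appears already at height~$\frac13$.

\begin{prop}\label{p:pad}
For every tile counting function $f$, there exists $g\in\cF(\frac13)$ such that $g(n^2)=f(n)$ for all $n\ge1$.
\end{prop}

\section{Tilings are heaps}\label{s:TH}

\begin{lemma}\label{l:TH}
Suppose that all tiles in $T$ have height greater than $1/(k+1)$, and let $\ve\ge0$. For $L>0$ let $K(L)$ be the number of tilings of $R_L$ with~$T$, and let $K(L)=0$ for $L\le0$. There is a subgroup $\Lambda\cong\zz^M$ of $\rr$, containing $1$ and~$\ve$, such that the restriction of $K$ to $\Lambda$ is in~$\cH_k$.
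\end{lemma}

The tracks will be $k$ horizontal lines which together meet every tile. Along each of them, only finitely many local configurations occur.

\subsection{Local finiteness}
All bounds in this section are uniform over the tilings of all rectangles $R_L$ with~$T$. By comparing areas, a region of bounded diameter meets a bounded number of tiles. Note also the following fact. If a boundary point of a tile is interior to $R_L$ and is not a vertex of any tile, then it lies in exactly one other tile, and the two tiles share a segment through this point.

\begin{lemma}\label{l:flc}
{\rm (i)} Up to translation, there are finitely many pairs of tiles which share a non-horizontal segment in some tiling.

{\rm (ii)} The ordinates of all vertices in all tilings lie in a finite set.
\end{lemma}

\begin{proof}
For (i), consider the edges which lie on the line of the shared segment. Divide them into two families, according to the side of the edge on which its tile lies. By the fact above, the two families have the same union. Let $\sigma$ be the component of this union which contains the shared segment. There are finitely many slopes and the strip has height~$1$, so $\sigma$ has bounded length. Each family subdivides~$\sigma$. Hence each of our two edges begins at a distance from the lower end of $\sigma$ which is a sum of boundedly many edge lengths. This leaves finitely many relative positions.

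For (ii), draw a vertical line through a given tile, avoiding all vertices. It meets boundedly many tiles, the lowest of which has an edge on the floor. Consecutive tiles share a segment. Their vertical offset has finitely many possible values: this is clear if the segment is horizontal, and follows from (i) otherwise.
\end{proof}

\subsection{Sides and marks}
Let $Y\subset[0,1]$ be a finite set as in~(ii), containing $0$ and~$1$. Choose $\theta_1<\cdots<\theta_k$ outside $Y$, which cut $[0,1]$ into intervals shorter than the height of every tile. After adding two points close to each $\theta_j$ to~$Y$, we may assume that $\theta_j$ is midway between two consecutive points of~$Y$.

For a tile $\tau$ in a tiling, let $J(\tau)$ be the set of $j$ such that $\tau$ meets the horizontal line at height~$\theta_j$. This is a nonempty interval. If $\tau$ and $\tau'$ touch, then $J(\tau)\cup J(\tau')$ is also an interval.

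Cut the non-horizontal edges of $\tau$ at all heights in~$Y$, and call the resulting segments the \emph{sides} of~$\tau$. A \emph{mark} of $\tau$ is the abscissa of the midpoint of a side. The \emph{span} of $\tau$ is the smallest closed interval containing its marks. The line at height $\theta_j$ crosses the boundary of $\tau$ only at midpoints of sides. In particular, the span has positive length.

In a tiling, every side either lies on one of the two vertical walls of $R_L$, or is a side of exactly one other tile. We also need the converse:

\smallskip

$(\ast)$ \emph{Consider a finite set of tiles whose vertices have ordinates in~$Y$. Suppose that some of their sides subdivide the two walls of $R_L$, with the tiles on the inside. Suppose that all other sides are matched in pairs of equal segments, with the two tiles on opposite sides. Then this set is a tiling of~$R_L$.}

\smallskip\noindent
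Indeed, take a horizontal line at a height in $[0,1]\smallsetminus Y$. Along this line, the number of tiles covering a point jumps by $+1$ at $0$ and by $-1$ at~$L$, and all other jumps cancel.

\subsection{Events}
Fix a tiling of $R_L$, $L>0$, and a number~$x$. Among the tiles with mark~$x$, \emph{join} two if their sets $J$ intersect, or if they share a side whose midpoint has abscissa~$x$. For $x=0$ and $x=L$, join all of them. A connected component $E$ is called an \emph{event} at~$x$. Its \emph{support} $I(E)=\bigcup_{\tau\in E}J(\tau)$ is an interval. Different events at $x$ have disjoint supports, and the events at $0$ and $L$ are supported on all tracks.

For $j\in I(E)$, let $S_j$ be the set of tiles $\tau$ with $j\in J(\tau)$ whose span contains~$x$. Let $S_j^-$ and $S_j^+$ consist of the tiles of $S_j$ which have a mark to the left and to the right of~$x$, respectively. Thus $S_j=S_j^-\cup S_j^+$. For $x<L$, let $x_j$ be the abscissa of the next event whose support contains~$j$. Then $S_j^+$ is equal to the set $S_j^-$ of that event.

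Assign to $E$ a piece with support $I(E)$, whose bar on track $j$ has
$$
\text{left color }\ S_j^--x,\qquad\text{right color }\ S_j^+-x_j,\qquad\text{length }\ x_j-x .
$$
Here $S-x$ denotes a horizontal translate of a set of tiles. For $x=0$ we take a start piece, and for $x=L$ an end piece.

Only finitely many pieces arise from all tilings. To see this, let $D$ be the largest width of a tile. Then $x_j-x\le D$. The bar is determined by $x$ and by the tiles which meet the line at height $\theta_j$ within distance $2D$ of~$x$. There are boundedly many of these tiles, and consecutive ones share a side. By Lemma~\ref{l:flc}, they form finitely many configurations up to horizontal translation. Finally, $x$ is a mark of one of them.

These pieces form a $k$-system. Let $\Lambda$ be the group generated by $1$, $\ve$ and the lengths of the bars.

\subsection{Proof of Lemma~\ref{l:TH}}
Listing the events of a tiling of $R_L$ from left to right gives a heap of weight~$L$, from which the tiling can be recovered. All bars except those of end pieces have positive length. So a heap of weight $L$ has $L>0$, and its size is $O(L+1)$. It remains to show that every heap comes from a tiling.

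Take a heap of weight~$L$. By translating the colors back, a letter at position $x$ \emph{carries} sets of tiles $S_j^\pm$ and $S_j$ on each track of its support. Since the colors match, the set $S_j^+$ of a letter is the set $S_j^-$ of the next letter on track~$j$. Let $E$ be the set of tiles with mark $x$ carried by the letter. Every piece was taken from some tiling, and therefore:

\smallskip

(a) Each $\tau\in S_j$ has $j\in J(\tau)$, and has $x$ in its span. It lies in $S_j^-$, respectively $S_j^+$, exactly when it has a mark to the left, respectively to the right, of~$x$. No tile of $S_j^+$ has a mark strictly between $x$ and $x+\ell_j$.

(b) The set $E$ is connected under joining, and $\bigcup_{\tau\in E}J(\tau)$ is the support of the letter. Each $\tau\in E$ lies in $S_j$ for all $j\in J(\tau)$.

(c) Consider the sides of the tiles of $E$ whose midpoints have abscissa~$x$. For an ordinary letter, they are matched in pairs as in~$(\ast)$. For the start and end letters, they subdivide the corresponding wall, with the tiles on the inside.

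\smallskip

Let $\cT$ be the set of all tiles carried by the letters, and suppose that $\tau$ is carried on track~$j$. Move along this track in both directions using~(a). We find that $\tau$ is carried by every letter on track $j$ whose position is in the span of~$\tau$, and that every mark of $\tau$ is the position of such a letter. By~(b), the same is then true for all $j\in J(\tau)$. Letters with equal positions have disjoint supports. Hence, for every mark $x$ of~$\tau$, there is exactly one letter at $x$ whose set $E$ contains~$\tau$. By (c) and~$(\ast)$, the set $\cT$ is a tiling of~$R_L$.

Now take two tiles in the sets $E$ of different letters at~$x$. Their sets $J$ are disjoint. They share no side at abscissa~$x$, since by (c) each such side has its unique partner within the same set~$E$. So they are not joined, and by (b) the sets $E$ are exactly the events of~$\cT$. By the previous paragraph, the sets $S_j^\pm$ of these events are those carried by the letters. Thus the heap of $\cT$ is the given one. \qed

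\section{Heaps are tilings}\label{s:HT}

\begin{lemma}\label{l:HT}
Every sequence $f\in\cH_k$ is the tile counting function of a set of axis-parallel tiles whose heights are multiples of~$1/k$.
\end{lemma}

Take a $k$-system computing~$f$, and a positive integer $C$ such that heaps of weight $(n,0)$ have size at most $C(n+1)$. We may assume that different tracks use different colors. We may also assume that no two pieces have the same colors: split every piece into two, the first with zero lengths, linked by colors used nowhere else.

\subsection{Making the lengths positive}
Add a coordinate to the lengths, called the \emph{level}, equal to $1$ for all bars of start and ordinary pieces. For every color~$c$, introduce a color $\bar c$ and two \emph{idle} pieces on the track of~$c$. They have colors $(c,\bar c)$ and $(\bar c,\bar c)$, and length $(0;1)$. Replace each of the original ordinary pieces by all its variants in which a proper subset of the left colors is barred. For end pieces, allow every subset.

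Erasing the idle letters and the bars over colors turns a new heap into an old one. Conversely, let us lift an old heap. An ordinary letter must follow its predecessor with no idling on at least one track. So its level is forced: it is one more than the largest level of its predecessors. The end letter can be put at any level above those of its predecessors, in exactly one way. Therefore, $f(n)$ is the number of new heaps of weight $\bigl((n,0);\,C(n+1)\bigr)$.

Choose positive reals $\omega_1,\ldots,\omega_M,\xi$ which together with $1$ are linearly independent over~$\qq$, and let $\gamma=(1-\omega_1)/C$. The map $(w;t)\mapsto t\gamma+\sum_iw_i\omega_i$ is injective. Take the $\omega_i$ so small that all bars of start and ordinary pieces receive positive real lengths. Lengthen the bars of start pieces by~$\xi$, and give the bars of end pieces length~$\gamma$. The heaps counted by $f(n)$ are now exactly those whose tracks have total length
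$$
n\omega_1+C(n+1)\gamma+\xi+\gamma=n+\ve,\qquad\text{where}\quad\ve=(C+1)\gamma+\xi .
$$

\subsection{The tiles}
Let $\mu$ be the least length of a bar, and let $0<\delta<\mu/2$. Assign distinct numbers $\delta_c\in(0,\delta)$ to the colors, and the number $0$ to a missing color. Draw a bar on track~$j$, with length $\ell$ and colors $(c,c')$, as
$$
[0,\ell]\times\Bigl[\frac{2j-2}{2k},\frac{2j-1}{2k}\Bigr]\ \cup\ [\delta_c,\ell+\delta_{c'}]\times\Bigl[\frac{2j-1}{2k},\frac{2j}{2k}\Bigr].
$$
The tile of a piece $a$ is the union of its bars. Every horizontal section is an interval containing $[\delta,\mu]$, so this is a simple polygon of height $|I(a)|/k$. Its shape determines the colors, and hence the piece. Placing the tiles at the positions of the letters, distinct heaps counted by $f(n)$ give distinct tilings of~$R_{n+\ve}$.

\subsection{Proof of Lemma~\ref{l:HT}}
We show that there are no other tilings when $\delta$ is small. By comparing areas, a tile touches at most $Q$ others, where $Q$ does not depend on~$\delta$. Take $\delta<\mu/(kQ)$.

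The upward facing edges of a tile lie at multiples of $1/k$ above its bottom, except for at most $k$ edges shorter than~$\delta$. The bottom edge of a tile has length at least~$\mu$, so it cannot rest on exceptional edges alone. By induction from the floor, all bottom edges lie at multiples of~$1/k$. Thus each of the $k$ horizontal strips of height $1/k$ is tiled with bars.

In a strip, the lower halves of the bars subdivide $[0,n+\ve]$. So do the upper halves, in the same order. Hence adjacent bars have equal colors or both have missing colors, and the colors at the walls are missing. A bar with no left color belongs to a start tile, which has height~$1$, so it lies in the strip of its own track. Since colors determine tracks, the same holds for all bars.

The coefficient of $\xi$ in the length of a strip shows that there is exactly one start tile, at the left wall. An end tile is followed by a start tile or by the wall, so there is exactly one end tile. Listing the tiles by the abscissas of their lower left corners gives a valid word, because real positions determine the clocks. Its heap is counted by~$f(n)$. \qed

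\section{Heaps and diagonals are counted by networks}\label{s:HN}

\subsection{Normal forms}

\begin{lemma}\label{l:HN}
$\cH_{b+1}\subseteq\cN_b$.
\end{lemma}

\begin{proof}
Write $a\prec a'$ if $\max I(a)<\min I(a')$. Two letters can be swapped exactly when they are comparable. Consider the rewriting rule $a'a\to aa'$ for $a\prec a'$. It terminates, since it decreases the number of inversions. It is locally confluent, since for $a\prec a'\prec a''$ both ways of rewriting $a''a'a$ lead to $aa'a''$. So every heap contains a unique word with no factor $a'a$ such that $a\prec a'$.

Build a network which reads these words. A vertex records the last letter and the current color on each track. If $t_1,\ldots,t_{b+1}$ are the clocks, then register $j$ holds $t_{j+1}-t_j$, and the accumulated weight is~$t_1$. To read a letter~$a$, test in increasing order the registers $j$ with $j,j+1\in I(a)$, and then update the registers and the weight. Runs correspond bijectively to heaps of the same weight, with at most $b+1$ edges per letter.
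\end{proof}

\subsection{Diagonals}

\begin{lemma}\label{l:DN}
A sequence is in $\cD_b$ if and only if it is in $\cN_b$.
\end{lemma}

\begin{proof}
Call a network \emph{positive} if its weights lie in $\nn^m$ and every cycle has nonzero weight. To an edge of weight $w$ attach the operator $x^wy^r$ if it adds~$r$, and $x^wP_j$ if it tests register~$j$. Compose the operators along each path from the source to the sink, and let $G$ be the sum over all paths. Then $[x^wy^0]\,G(1)$ is the number of runs of weight~$w$.

The operators $G$ so obtained are exactly the $\nn$-rational operators of depth~$b$, by Kleene's argument. In one direction, eliminate the vertices one at a time. Rule~(3) is then applied only to sums over cycles, and these vanish at $x=0$. In the other direction, rules (2) and~(3) are realized by connecting networks with new edges in parallel, in series, and in a loop. Before forming a loop, discard the paths of weight zero, by recording in the vertex whether a nonzero weight has been seen. This does not change~$G$, which vanishes at $x=0$, and it keeps the network positive.

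Thus $f\in\cD_b$ if and only if $f(n)$ counts the runs of weight $n\one$ in a positive $b$-network. Such runs have size $O(n+1)$. The change of weights $w\mapsto(w_1,w_2-w_1,\ldots,w_m-w_1)$ then gives $f\in\cN_b$.

Conversely, let a network compute~$f$. Attach a new sink to the old one, with a loop which does nothing. For a large integer~$C$, the value $f(n)$ is now the number of runs of weight $(n,0)$ and size exactly $C(n+1)$. Replace every weight $w$ by $(1,w+A\one)$, where $A$ is a large integer. Then all weights are nonnegative, and $f(n)$ counts the runs of weight $(a_1n+c_1,\ldots,a_mn+c_m)$, for some positive integers $a_i,c_i$.

Let $s_i$ be the running total of the $i$-th coordinate. Record in the vertex the value of $s_i$ while $s_i<c_i$, and the residue of $s_i-c_i$ modulo $a_i$ afterwards. Require zero residues at the sink. Define the new weight of an edge by the increments of $\max\{0,\lfloor(s_i-c_i)/a_i\rfloor\}$. Every edge increases~$s_1$, so the new network is positive. It has $f(n)$ runs of weight~$n\one$.
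\end{proof}

\section{Networks compute iterated multisums}\label{s:NA}

\begin{lemma}\label{l:NA}
$\cN_b\subseteq\cA_b$.
\end{lemma}

We use induction on~$b$. A run is cut each time all registers have been tested. Between two cuts one register can be ignored, and at a cut the registers are bounded in terms of the number of edges since the previous cut.

\subsection{Base of induction}

\begin{lemma}\label{l:best}
Let $p,q$ be vertices of a finite directed multigraph. The number $N(z)$ of paths from $p$ to $q$ which use every edge $e$ exactly $z_e$ times is an array in~$\cA_0$.
\end{lemma}

\begin{proof}
This is the argument of the BEST theorem, see \cite[\S5.6]{Sta}. The vector $z$ must satisfy the linear equations of a unit flow from $p$ to~$q$. A path is determined by the order of its exits from each vertex. The last exits from the visited vertices other than $q$ form a tree $\Theta$, which is directed towards $q$ and contains~$p$.

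Conversely, fix such a tree, and a flow $z\ge0$ supported on edges between its vertices. Order the exits at each vertex, with an edge of $\Theta$ last at every vertex other than~$q$. The walk from $p$ which follows these orders can stop only at~$q$, after using all edges into~$q$. The unused edges then form a balanced graph. If some vertex had an unused exit, then so would every later vertex on its path in~$\Theta$, including~$q$. This is impossible, so all edges are used.

Therefore $N(z)$ is a sum over finitely many trees. Each summand is an indicator of linear conditions times a product of multinomial coefficients, one for each vertex, with entries $z_e-\chi(e\in\Theta)$.
\end{proof}

Let a $0$-network with edge weights $w_e$ compute~$K$. Then $K(u)=\sum_zN(z)\,\chi\bigl(\sum_ez_ew_e=(u,0)\bigr)$, and $|z|=O(|u|+1)$ in all nonzero terms. So $K\in\cA_0$.

\subsection{Phases}
Let $b\ge1$, and let a $b$-network compute~$K$. We may assume that the sink differs from the source and has no outgoing edges. Label the vertices by $0,1,2,\ldots$, with $0$ for the source.

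A \emph{phase} is a nonempty path with two properties: the edges before its last edge do not test all $b$ registers, and the whole path either tests all registers or ends at the sink. Every run factors uniquely into phases. Let $\Phi_{pq}(t,w,r,r')$ be the number of phases from $p$ to $q$, with $t$ edges and weight~$w$, which take the registers from $r$ to~$r'$. If $q$ is the sink and $r'\ne0$, we set this number to be zero.

\begin{lemma}\label{l:phase}
If $\cN_{b-1}\subseteq\cA_{b-1}$, then $\Phi_{pq}\in\cA_{b-1}$.
\end{lemma}

\begin{proof}
Sort the phases by their last edge, and by the set $S$ of registers tested before it. Removing the last edge shifts the arguments and may impose linear equations on them. So it suffices to treat the array $W(t,w,r,r')$ which counts in the same way the paths between two given vertices that test exactly the registers in~$S$.

We build a network computing~$W$. Delete the tests of registers outside~$S$, and record in the vertex which registers have been tested. Count the edges in a new coordinate of the weight. Add an initial stage which chooses $r$ and adds it both to the registers and to new coordinates of the weight. This stage treats the coordinates in turn, each by unit steps of one sign, so it has exactly one path for each~$r$. Similarly, add a final stage which subtracts $r'$ from the registers and records it in the weight. The runs have size $O(t+|r|+|r'|+1)$.

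Some register is outside $S$, and is never tested. Make it a part of the weight, among the coordinates which are required to vanish. This gives $W\in\cN_{b-1}$.
\end{proof}

Let $A$ be a positive integer bounding the absolute values of all coordinates of the edge weights and increments. In a phase counted by $\Phi_{pq}$, every register is zero at some moment. Hence
\begin{equation}\label{eq:bd}
\Phi_{pq}(t,w,r,r')\ne0\quad\Longrightarrow\quad t\ge1,\quad w+At\one\ge0,\quad r'+At\one\ge0 .
\end{equation}

\subsection{Proof of Lemma~\ref{l:NA}}
First let $b=1$. Then every phase of a run starts and ends with $r=0$. Define $\Psi_{pq}\in\cA_0$ by
$$
\Psi_{pq}(z,t,w+At\one)=\chi(z=1)\,\Phi_{pq}(t,w,0,0).
$$
By \eqref{eq:bd}, the number $\Psi_{pq}^\circ(z,t,w+At\one)$ counts lists of $z$ such phases from $p$ to~$q$, with total size $t$ and total weight~$w$. Let $N$ be the array of Lemma~\ref{l:best} for paths from the source to the sink in the complete directed graph with loops on our vertices. Then
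$$
K(u)=\sum N(z)\,\prod_{p,q}\Psi^\circ_{pq}\bigl(z_{pq},\,t_{pq},\,w_{pq}+At_{pq}\one\bigr),
$$
where the sum is over all $z_{pq},t_{pq},w_{pq}$ with $\sum w_{pq}=(u,0)$. Nonzero terms come from runs, so their indices are $O(|u|+1)$. Thus $K\in\cA_1$.

Now let $b\ge2$. To a phase of size $t$ and weight~$w$, which ends at $q$ with registers~$r$, assign the \emph{code}
$$
v=(t,\ w+At\one,\ r+At\one,\ q).
$$
This is an invertible integer linear change of coordinates. By \eqref{eq:bd}, the phases of a run have nonzero nonnegative codes. The zero vector corresponds to the source with zero registers. Using primes for the data of~$v'$, define
$$
\Psi(v,v')=\Phi_{qq'}(t',w',r,r')+\chi(v'=0)\,\chi(q\text{ is the sink}),
$$
where $\Phi_{qq'}=0$ unless $q$ and $q'$ are vertices. Then $\Psi\in\cA_{b-1}$ by Lemma~\ref{l:phase}, and $\Psi^*(v)$ is the number of runs whose codes add up to~$v$. Hence
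$$
K(u)=\sum_{t,\rho,\sigma}\Psi^*\bigl(t,\ (u,0)+At\one,\ \rho,\ \sigma\bigr).
$$
In a nonzero term, $t=O(|u|+1)$ and $|\rho|+|\sigma|=O(t)$. Thus $K\in\cA_b$. \qed

\section{Iterated multisums count heaps}\label{s:AH}

\begin{lemma}\label{l:AH}
$\cA_b\subseteq\cH_{b+1}$.
\end{lemma}

This follows by induction on $b$ from Lemmas~\ref{l:closed}, \ref{l:free} and~\ref{l:chain} below.

\subsection{Stages}
We assemble systems from \emph{stages}. Each stage has its own colors, and stages are linked by pieces of length zero, so that the colors prescribe their order on each track. A stage runs on an interval $I$ of tracks, and is of one of three types.

\smallskip

$\circ$ A \emph{meeting} is one piece with support $I$ and zero lengths. It forces the clocks on $I$ to agree.

$\circ$ A \emph{guess} advances all clocks on $I$ by $\lambda(g)$, where $\lambda$ is a fixed integer affine map and $g$ is an arbitrary integer vector. All its pieces have support~$I$. One piece adds $\lambda(0)$. Then the coordinates of $g$ are treated in turn, each by unit steps of one sign. For every $g$ there is exactly one such word, and its size is $O(|g|+1)$.

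$\circ$ A \emph{call} is a copy of a given $|I|$-system. Its start and end pieces are made ordinary, and its lengths are embedded by an injective homomorphism. By injectivity, the ways to pass through a call are exactly the heaps of that system. All clocks on $I$ advance by the image of the weight of the heap.

\begin{lemma}\label{l:closed}
The class $\cH_k$ is closed, contains $\cA_0$, and is contained in~$\cH_{k+1}$.
\end{lemma}

\begin{proof}
Duplicating the top track gives $\cH_k\subseteq\cH_{k+1}$. The array $\binom ac$ is computed on one track by all words in two ordinary pieces of lengths $(1,0)$ and $(1,1)$. A finite sum is computed by choosing one of several calls.

For the multisum~\eqref{eq:ms}, let $K_i$ be computed with lengths in $\zz^{M_i}$. Use lengths in $\zz^m\oplus\zz^{M_1}\oplus\cdots\oplus\zz^{M_r}$. First guess $(u,v)$ on all tracks, advancing by $u$ in the first summand and by $-(\alpha_i(u,v),0)$ in $\zz^{M_i}$. Then call the $r$ systems in turn, each in its own summand. The total weight is $(u,0)$ exactly when the $i$-th call has weight $(\alpha_i(u,v),0)$ for all~$i$. In this case the term of $v$ in \eqref{eq:ms} is nonzero, so the size is $O(|u|+|v|+1)=O(|u|+1)$.
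\end{proof}

\subsection{Iterations}

\begin{lemma}\label{l:free}
If $K\in\cH_1$, then $K^\circ\in\cH_2$.
\end{lemma}

\begin{proof}
After multiplying by an indicator, we may assume that $K$ is supported on $\nn^d\smallsetminus\{0\}$. Perform any number of rounds of the following kind. Track~$1$ calls the system for~$K$, track $2$ guesses $v$ and advances by $(v,0)$, and the two tracks meet. For a given~$v$, there are $K(v)$ ways to complete the round, each of size $O(|v|)$. So the heaps compute~$K^\circ$.
\end{proof}

\begin{lemma}\label{l:chain}
If $K\in\cH_k$ and $k\ge2$, then $K^*\in\cH_{k+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:closed}, the arrays
$$
K'(v,v')=K(v,v')\,\chi\bigl(v'\in\nn^d\smallsetminus\{0\}\bigr),\qquad K''(v,v')=K(v,v')\,\chi(v'=0)
$$
are computed by $k$-systems. We may assume that both have lengths $(v,v',z)\in\zz^d\oplus\zz^d\oplus\zz^e$. Embed this group into $(\zz^d)^3\oplus\zz^e$ by $(v,v',z)\mapsto(0,-v,v',z)$.

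The new system performs any number $s\ge0$ of rounds using $K'$, followed by one round using~$K''$. Round $i$ produces a vector~$v_i$. Put $v_0=0$ and $\sigma=v_1+\cdots+v_{i-1}$. We claim that before round $i$ the clocks are
\begin{equation}\label{eq:inv}
(\sigma,v_{i-1},0,0)\ \text{ on tracks }1,\ldots,k,\qquad(\sigma,0,0,0)\ \text{ on track }k+1 .
\end{equation}
This holds for $i=1$. A round has three steps.

\smallskip

\emph{Step 1.} Tracks $1,\ldots,k$ make the call. If its heap has weight $(v,v',z)$, their clocks become $(\sigma,v_{i-1}-v,v',z)$. Put $v_i=v'$.

\emph{Step 2.} Track $k$ guesses $g$ and advances by $(g,0,-g,0)$. Track $k+1$ guesses $g'$ and advances by $(g',0,0,0)$. Then these two tracks meet, which requires
$$
(\sigma+g,\ v_{i-1}-v,\ v_i-g,\ z)=(\sigma+g',0,0,0).
$$
This forces $v=v_{i-1}$, $z=0$ and $g=g'=v_i$. The colors of this meeting also tell track $k+1$ whether the round is the last one.

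\emph{Step 3.} Track $k$ guesses a new $g$ and advances by $(0,g,0,0)$. Tracks $1,\ldots,k-1$ guess a new $g'$ and advance by $(g',g',-g',0)$; here we use $k\ge2$. Then tracks $1,\ldots,k$ meet, which requires
$$
(\sigma+v_i,\ g,\ 0,\ 0)=(\sigma+g',\ g',\ v_i-g',\ 0).
$$
This forces $g=g'=v_i$, and gives \eqref{eq:inv} for round $i+1$.

\smallskip

All guesses are forced. So for given $v_{i-1}$ and $v_i$ there are $K(v_{i-1},v_i)$ ways to complete the round, each of size $O(|v_{i-1}|+|v_i|+1)$. The last round has $v_{s+1}=0$. It leaves all clocks at $(u,0,0,0)$, where $u=v_1+\cdots+v_s$, and we finish with an end piece. The vectors $v_1,\ldots,v_s$ are nonzero and nonnegative, so the total size is $O(|u|+1)$. Thus the heaps compute~$K^*$.
\end{proof}

This completes the proof of Main Theorem~\ref{t:main}.

\section{Proofs of applications}\label{s:pf}

\subsection{Proof of Theorem~\ref{t:cm}}
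By Main Theorem~\ref{t:main} and Lemma~\ref{l:DN}, the tile counting functions are the sequences in $\bigcup_b\cN_b$.

A counter machine can follow a network edge by edge. It keeps track of all coordinates of the registers, and of the accumulated weight minus $(n,0)$. Each integer is stored as an absolute value in a counter, with a sign in the vertex. A counter is tested for being positive by a decrement followed by an increment. So every edge is simulated by a deterministic routine of bounded length. Accepting computations correspond bijectively to runs of weight $(n,0)$.

Conversely, take a linear time counter machine. Represent each counter as the sum of two integer registers, an \emph{inbox} and an \emph{outbox}, whose current roles are recorded in the vertex. An increment adds $1$ to the inbox, and a zero test tests both registers. A decrement has two versions. The first subtracts $1$ from the outbox. The second tests the outbox, exchanges the roles, and subtracts $1$ from the new outbox.

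A negative outbox can neither increase nor change its role, so it never returns to zero. An inbox starts at zero and only increases. Hence both registers are nonnegative throughout every run. It follows that exactly one version of a decrement can be used when the counter is positive, and none when it is zero. Finally, add an initial loop of weight~$1$ which increments the first counter, and give all other edges weight~$0$. Runs of weight $n$ correspond bijectively to accepting computations on input~$n$, and have size $O(n+1)$. \qed

\subsection{Proof of Theorem~\ref{t:strict}}\label{ss:pf-strict}
For $h>\frac12$ we have $\cF(h)=\cD_0$, and diagonals of rational power series are $D$-finite~\cite{Lip}. For $h\le\frac12$, the class $\cF(h)$ contains $\cF(\frac12)=\cF(\eta)$, and thus the sequence in~\eqref{eq:four}. Suppose that its GF $2/(2-U)-1$ is $D$-finite. Then $V=2-U$ and $1/V$ are both $D$-finite. The theorem of Harris and Sibuya~\cite{HS} states that in this case $V'/V$ is algebraic. However, $(3m)!/m!^3\sim\frac{\sqrt3}{2\pi}\,27^m/m$, which gives
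$$
\frac{V'}{V}=\frac{U'}{U-2}\ \sim\ \frac{27}{(1-27x)\,\log\frac1{1-27x}}\qquad\text{as}\quad x\uparrow\tfrac1{27}.
$$
An algebraic function has a Puiseux expansion, so this is impossible. This proves~(i).

For (ii), recall that a \emph{semilinear} subset of $\zz^m$ is a finite union of translates of finitely generated submonoids. Semilinear sets are closed under union, intersection, integer affine images and preimages, and passing to the generated submonoid~\cite{ES,GS}. The support of $\binom ac$ is semilinear, and our sums have no cancellation. So all arrays in $\cA_1$ have semilinear support. For a sequence, this means that the support is eventually periodic. On the other hand, let $K(a,c)=\chi(c=a+1)+\chi(c=0)$. Then $K^*\in\cB_2$ is the indicator of the triangular numbers. \qed

\subsection{Proof of Corollary~\ref{c:cat}}
There are $C_n$ plane forests with $n$ vertices, and $c$ ordered children can be distributed among $a\ge1$ ordered parents in $\binom{a+c-1}{c}$ ways. This gives~\eqref{eq:cat}. A partition is a weakly increasing composition. Hence $C_n$ and $p(n)$ are the chain iterations of
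$$
\binom{a+c-1}{c}+\chi(a=0)\qquad\text{and}\qquad\chi(c\ge a)\,\chi(c\ge1)+\chi(c=0),
$$
respectively. Both sequences lie in $\cB_2=\cF(\frac13)$. \qed

\subsection{Proof of Proposition~\ref{p:pad}}
Take a network computing~$f$. As in Lemma~\ref{l:DN}, we may assume that for $n\ge1$ the value $f(n)$ counts the runs of weight $(n,0)$ and size exactly~$Cn$. Describe the state of such a run after its $i$-th edge by
$$
v_i=(n,\ i,\ q,\ w+An\one,\ r+An\one),\qquad1\le i\le Cn,
$$
where $q$ is the vertex, $w$ is the accumulated weight, and $r$ are the registers. For a large integer~$A$, these vectors are nonzero and nonnegative.

For states with the same $n\ge1$ and consecutive indices~$i$, let $\Psi(v,v')$ be the number of edges leading from $v$ to~$v'$. For states with $n\ge1$ and $i=1$, let $\Psi(0,v')$ be the number of first edges leading to~$v'$. Let $\Psi(v,0)=1$ if $n\ge1$, $i=Cn$, $q$ is the sink, $w=(n,0)$ and $r=0$. Set $\Psi=0$ elsewhere. This is a finite sum of indicators of linear conditions, so $\Psi\in\cA_0$.

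The first coordinates of the $v_i$ add up to $Cn^2$, and the other coordinates to $O(n^2)$. Hence $g(N)=\sum_u\Psi^*(CN,u)$ is in $\cB_2$, and $g(n^2)=f(n)$. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The closest earlier work is~\cite{GP}. Three devices in Section~\ref{s:HT} come from there: encoding vectors by irrational lengths, encoding states by boundary shapes, and using one more irrational number to prevent concatenation. The idea of passing through networks is also taken from that paper, although our proof does not use Theorem~\ref{t:GP}.

Several later papers are related to the case of depth~$0$. Bostan, Lairez and Salvy~\cite{BLS} identified binomial sums with diagonals of rational functions, without positivity. Bostan, Carayol, Koechlin and Nicaud~\cite{BCKN} connected Parikh automata with holonomic series. Bevan and Cond\'e~\cite{BC} developed asymptotic methods for objects of irrational size, including strip tilings. We know of no earlier progress on the conjecture in \cite[\S11.2]{GP}.

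\subsection{}
Sliding along fault lines as the obstruction to local finiteness goes back to Kenyon~\cite{Ken}; see~\cite{DGGM} for recent work on axis-parallel tiles. Heaps are due to Cartier and Foata~\cite{CF} and to Viennot~\cite{Vie}. The levels in Section~\ref{s:HT} are those of the Cartier--Foata normal form, and the words in Lemma~\ref{l:HN} are lexicographic normal forms as in~\cite{AK}. For counter machines, see~\cite{FMR}; the inbox and outbox imitate the familiar implementation of a queue by two stacks.

It is well known that tilings can simulate computation when both sides of the rectangle grow, see e.g.~\cite{Yang}. In Theorem~\ref{t:cm} the height is fixed, and all unbounded memory is in the offsets between the rows.

\subsection{}
Our closed classes allow finite sums. In~\cite{GP} a single multisum suffices, because of the convention $\binom{-1}{0}=1$, and Example~3.8 there asks if this convention can be avoided. It cannot. With our convention, the nonzero terms of a single binomial multisum are the integer points $(v,n)$ of a rational polyhedron. If $f$ has infinite support, this polyhedron has an integer recession vector whose last coordinate $e$ is positive. Then $f(0)>0$ implies $f(2e)>0$. This fails for the $\nn$-rational GF $1+x/(1-x^2)$.

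\subsection{}
The main theorems describe $\cF(h)$ for every~$h$, but we have separated only the first three of these classes.

\begin{op}
Is the inclusion $\cF(\frac1k)\subseteq\cF(\frac1{k+1})$ strict for every $k\ge3$?
\end{op}

By Proposition~\ref{p:pad}, a separating property must be sensitive to replacing $n$ by $n^2$. We also do not know whether the Catalan numbers belong to $\cF(\frac12)$.

\end{document}
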